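\documentclass[reqno,11pt]{amsart}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\d{\,\mathrm{d}}
\def\R{\mathbb{R}}
\def\M{\mathfrak{M}}
\def\u{\mathfrak{u}}
\def\L{\mathcal{L}}
\def\P{\mathcal{P}}
\def\N{\mathcal{N}}
\def\Z{\mathcal{Z}}
\def\T{\mathcal{T}}
\def\X{\mathbb{X}}
\def\Y{\mathbb{Y}}
\def\B{\mathbb{B}}
\def\one{\mathbf{1}}
\def\VSS{\mathbb{VSS}}

\begin{document}

\title[Knudsen layers with incoming data]{Knudsen layer equations with incoming boundary condition: a short proof for all cutoff kernels and Mach numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Luo, Wu and Yang solved the linear and nonlinear Knudsen layer equations with incoming data for all cutoff kernels $-3<\gamma\le1$ and all far-field Mach numbers, with decay $\exp\{-cx^{2/(3-\gamma)}-c|v|^2\}$. We give a short, self-contained proof of their two theorems, in the same norms. The linearized collision operator is made coercive by a change of finite rank. The new problem is solved directly on the half-line with one energy estimate, and the change is undone by subtracting a function $e^{-x}\phi(v)$. The solvability conditions say that $\phi=0$.
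\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Description of the problem}

Fluid approximations of the Boltzmann equation must be corrected near a boundary by a Knudsen layer. When the incoming particles are prescribed, the layer solves
\begin{equation}\label{NL}
v_3\partial_xF=\mathcal B(F,F)+H,\qquad F(0,v)|_{v_3>0}=F_b,\qquad \lim_{x\to\infty}F=\M
\end{equation}
on $\R_+\times\R^3$. Here $\M=\rho(2\pi T)^{-3/2}e^{-|v-\u|^2/2T}$ with $\u=(0,0,\u_3)$, and the Mach number is $\mathcal M^\infty=\u_3/\sqrt{5T/3}$. The collision operator is
\[
\mathcal B(F,F)=\iint_{\R^3\times\mathbb S^2}(F'F_*'-FF_*)\,b\d\omega\d v_*,
\]
where $v'=v+[(v_*-v)\cdot\omega]\omega$ and $v_*'=v+v_*-v'$. With $\theta$ the angle between $v_*-v$ and $\omega$,
\[
b=\tilde b(\theta)|v-v_*|^\gamma,\qquad -3<\gamma\le1,\qquad 0\le\tilde b\le\tilde b_0|\cos\theta|,\qquad \int_{\mathbb S^2}\tilde b\d\omega=1 .
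\]

Put $F=\M+\sqrt\M f$, $F_b=\M+\sqrt\M f_b$ and $H=\sqrt\M h$. Then \eqref{NL} becomes
\begin{equation}\tag{KL}\label{KL}
v_3\partial_xf+\L f=S,\qquad f(0,v)|_{v_3>0}=f_b,\qquad\lim_{x\to\infty}f=0,
\end{equation}
with $S=h+\Gamma(f,f)$, where
\[
\Gamma(f,g)=\tfrac12\iint b\,\M_*^{1/2}(f'g_*'+g'f_*'-fg_*-gf_*)\d\omega\d v_* .
\]
The linearized operator is $\L=\nu-K$, with $\nu=\int|v-v_*|^\gamma\M_*\d v_*$, $K=K_2-K_1$ and
\begin{gather*}
K_1f=\M^{1/2}\int|v-v_*|^\gamma\M_*^{1/2}f_*\d v_*,\\
K_2f=\iint b\,\M_*^{1/2}\big[\M^{1/2}(v_*')f'+\M^{1/2}(v')f_*'\big]\d\omega\d v_* .
\end{gather*}

We use the following classical facts \cite{CIP,Grad}. One has $\nu\sim(1+|v|)^\gamma$, and $K$ is an integral operator with symmetric kernel. The operator $\L$ is nonnegative and commutes with the reflections $v_1\mapsto-v_1$ and $v_2\mapsto-v_2$. Its null space in $L^2_v$ is $\N=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}\sqrt\M$, and $\Gamma(f,g)\perp\N$.

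Write $(\cdot,\cdot)$ for the $L^2_v$ pairing, $\P$ for the orthogonal projection onto $\N$, $\P^\perp=I-\P$, and $P(f,g)=(v_3f,g)$ for the flux form. With $\xi=(v-\u)/\sqrt T$, the basis
\[
\psi_0=\xi_1\sqrt\M,\quad\psi_1=\xi_2\sqrt\M,\quad\psi_2=\tfrac{5-|\xi|^2}{\sqrt{10}}\sqrt\M,\quad
\psi_{3,4}=\Big(\pm\tfrac{\xi_3}{\sqrt2}+\tfrac{|\xi|^2}{\sqrt{30}}\Big)\sqrt\M
\]
of $\N$ is orthogonal for both forms \cite{CGS}. The numbers $P(\psi_j,\psi_j)$, $0\le j\le4$, have the signs of $\mathcal M^\infty,\mathcal M^\infty,\mathcal M^\infty,\mathcal M^\infty+1,\mathcal M^\infty-1$. Let $I^+$, $I^0$ and $I^-$ collect the indices for which they are positive, zero and negative, and let $n^+=\#(I^+\cup I^0)$:
\begin{center}
\begin{tabular}{c|cccc}
$\mathcal M^\infty$&$(-\infty,-1)$&$[-1,0)$&$[0,1)$&$[1,\infty)$\\ \hline
$n^+$&$0$&$1$&$4$&$5$
\end{tabular}
\end{center}
For $j\in I^0$, Lemma \ref{L-X} below provides $X_j\perp\N$ with $\L X_j=v_3\psi_j$. Set
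\[
\mathbb PS=\sum_{j\in I^0}\frac{(X_j,S)}{(X_j,\L X_j)}\,v_3\psi_j,\qquad JS=-\frac1{v_3}\int_x^\infty\mathbb PS(y,\cdot)\d y .
\]
Both vanish unless $\mathcal M^\infty\in\{0,\pm1\}$.

\subsection{The far-field condition}

Call a function of $v$ \emph{Gaussian bounded} if it is $O(e^{-c|v|^2})$ for some $c>0$. By a \emph{solution} we mean a function $f$ that satisfies the equation almost everywhere, is locally absolutely continuous in $x\in[0,\infty)$ for almost every $v$, and has $(1+x+|v|)^{-m}f\in L^2_{x,v}$ for some $m$. The limit in \eqref{KL} is required only weakly: $P(f(x),\chi)\to0$ for every Gaussian bounded $\chi$. These weak conventions strengthen the linear uniqueness statement. The solutions we construct decay uniformly.

Problem \eqref{KL} is overdetermined in general. Following \cite{JLWY}, we denote by $\VSS$ the set of pairs $(S,f_b)$, with $S(x,\cdot)\perp\N$, for which it has a solution.

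\subsection{Toolbox}

\subsubsection{Notations}
For parameters $\delta,l>0$ put
\begin{gather*}
E=|v-\u|^2,\quad r=1+|v-\u|,\quad\tau=\delta x+l,\quad s=\tau r^{\gamma-3},\\
\Theta=\tfrac{1-\gamma}{3-\gamma},\quad a=1-\Theta=\tfrac2{3-\gamma},\quad Y=\tau^a .
\end{gather*}
Fix a smooth nonincreasing $\Upsilon$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The mixed weight of Chen, Liu and Yang \cite{CLY} is
\[
\sigma(x,v)=5Y\big(1-\Upsilon(s)\big)+\big(\tau r^{\gamma-1}+3E\big)\Upsilon(s).
\]
Further, $w_{\beta,\vartheta}=(1+|v|)^\beta e^{\vartheta E}$, $\beta_\gamma=\max\{0,-\gamma/2\}$, $w=w_{\beta+\beta_\gamma,\vartheta}$, $z_1=\min\{1,|v_3|\}$ and $z=z_1^{-\alpha}$.

We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2_{x,v}$ and $L^\infty_{x,v}$. For boundary data they are taken over $v_3>0$, with all weights evaluated at $x=0$. A constant is \emph{structural} if it depends only on $b$, $\M$ and $\Upsilon$. Constants in $\lesssim$ and $\sim$ may depend on all the parameters.

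\subsubsection{Energy functionals}
These are the functionals of \cite{JLWY}:
\begin{align*}
\mathscr E(g)&=\|\sigma_x^{\frac12}w_{\beta,\vartheta}g\|_\infty+\|\nu^{\frac12}z\sigma_x^{\frac12}wg\|+\|\nu^{-\frac12}z\sigma_x^{\frac12}z_1w\partial_xg\|+\mathscr E_2(wg)+\mathscr E_2(g),\\
\mathscr A(g)&=\|\nu^{-1}\sigma_x^{\frac12}w_{\beta,\vartheta}g\|_\infty+\|\nu^{-\frac12}z\sigma_x^{\frac12}wg\|+\mathscr A_2(wg)+\mathscr A_2(g),\\
\mathscr C(f_b)&=\|\sigma_x^{\frac12}w_{\beta,\vartheta}f_b\|_\infty+\|v_3^{\frac12}z\sigma_x^{\frac12}wf_b\|+\|v_3^{\frac12}wf_b\|+\|v_3^{\frac12}f_b\|,\\
\mathscr D(S)&=\mathscr E(e^{\hbar\sigma}JS),
\end{align*}
where
\[
\mathscr E_2(g)=\|\tau^{-\frac\Theta2}\P g\|+\|\nu^{\frac12}\P^\perp g\|,\qquad\mathscr A_2(g)=\|\tau^{\frac\Theta2}\P g\|+\|\nu^{-\frac12}\P^\perp g\| .
\]
Let $\B$ be the Banach space of boundary data with norm $\|f_b\|_\B=\mathscr C(e^{\hbar\sigma}f_b)$.

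\subsection{Main results}

Throughout the paper we make the following assumptions, which cover all the parameters allowed in \cite{JLWY}.

\smallskip
\noindent{\bf Hypotheses (PH).}
\begin{itemize}
\item $-3<\gamma\le1$, $\rho,T>0$ and $\u_3\in\R$;
\item $0<\delta,\hbar,\vartheta\le\varepsilon_0$ and $l\ge l_0$, where $\varepsilon_0$ (small) and $l_0$ (large) are structural;
\item $0\le2\alpha<\min\{1,3+\gamma\}$ and $\beta\ge\frac{1-\gamma}2$.
\end{itemize}

\begin{theorem}[Linear problem]\label{T1}
Let $S\perp\N$ satisfy $\mathscr A(e^{\hbar\sigma}S)+\mathscr D(S)<\infty$. If $f_b\in\B$ and $(S,f_b)\in\VSS$, then \eqref{KL} has exactly one solution, and
\begin{equation}\label{main}
\mathscr E(e^{\hbar\sigma}f)\le C\big(\mathscr A(e^{\hbar\sigma}S)+\mathscr D(S)+\mathscr C(e^{\hbar\sigma}f_b)\big).
\end{equation}
The set $\{f_b\in\B:(S,f_b)\in\VSS\}$ is a closed affine subspace of codimension $n^+$.
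\end{theorem}

\begin{theorem}[Nonlinear problem]\label{T2}
There are $\varsigma_0,\varsigma_1,C>0$ with the following properties. Consider data $h\perp\N$ and $f_b$ with
\[
\varsigma:=\mathscr A(e^{\hbar\sigma}h)+\mathscr D(h)+\mathscr C(e^{\hbar\sigma}f_b)<\varsigma_0 .
\]
Let $\VSS_{\rm nl}$ be the set of such data for which \eqref{NL} has a solution with $\mathscr E(e^{\hbar\sigma}f)\le\varsigma_1$. This solution is unique, and
\[
\mathscr E\Big(e^{\hbar\sigma}\frac{F-\M}{\sqrt\M}\Big)\le C\varsigma .
\]
For fixed $h$, the set $\{f_b:(h,f_b)\in\VSS_{\rm nl}\}$ is a $C^1$ submanifold of $\B$ of codimension $n^+$. It is nonempty if $\mathscr A(e^{\hbar\sigma}h)+\mathscr D(h)<\varsigma_0/C$.
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{JLWY}. There the symbol $\VSS$ serves for both problems. In the nonlinear case, the proof in \cite[Section 5]{JLWY} defines the set by the solvability conditions of the nonlinear equation, for small solutions in the norm above, and we follow that meaning. The boundary perturbation, printed there as $F_b/\sqrt\M$, is $(F_b-\M)/\sqrt\M$. See also Remarks \ref{R1} and \ref{R2}.
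\end{remark}

\begin{remark}[Decay]
By \eqref{Wbounds} below, in both theorems
\[
|f(x,v)|\lesssim\exp\big\{-\tfrac52\hbar(\delta x+l)^{\frac2{3-\gamma}}-\vartheta|v-\u|^2\big\}.
\]
\end{remark}

\subsection{Methodology}

The proof in \cite{JLWY} adds a small damping that depends on $x$. It derives a chain of five weighted estimates on a finite slab, constructs weak solutions by duality, lets the slab grow, and removes the damping through differential equations with variable coefficients. It also imports three lemmas on $K$ from \cite{JLW}. We replace these steps as follows.

{\bf (I) A coercive operator with explicit modes.} The flux form is nondegenerate on the space $\Z$ spanned by $\N$ and the $X_j$, with positive index $n^+$. We keep $\L$ on the $P$-orthogonal complement of $\Z$. On $\Z$ we redefine it so that the modes are exactly $e^{\pm x}$. The result $\Lambda$ is coercive and does not depend on $x$ or on the weights. The codimension is read off from the decaying modes.

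{\bf (II) One energy estimate.} Since $\Lambda$ is coercive, conjugation by $e^{\hbar\sigma}$ is a small perturbation, and no macro--micro decomposition is needed.

{\bf (III) One splitting for all the norms.} A pointwise bound on the kernel of $K$ shows that, apart from a small operator, $K$ involves only bounded, non-grazing velocities. The energy estimate controls those. Existence then follows on the whole half-line by the method of continuity.

The nonlinear estimate, whose proof is omitted in \cite{JLWY}, is proved here in full.

\subsection{Historical remarks}

For hard spheres, the linear problem was solved by Bardos, Caflisch and Nicolaenko \cite{BCN} at zero Mach number, and by Coron, Golse and Sulem \cite{CGS} in general. Golse and Poupaud \cite{GP} treated softer kernels. Ukai, Yang and Yu \cite{UYY} introduced the damping method for the nonlinear problem with $\mathcal M^\infty\ne0,\pm1$. Golse \cite{Golse} extended it to the remaining Mach numbers, and the splitting by $\mathbb P$ is his. The rate $e^{-cx^{2/(3-\gamma)}}$ was obtained for $\mathcal M^\infty\neq0,\pm1$ in \cite{CLY} ($0<\gamma\le1$) and \cite{WYY} ($-2<\gamma\le0$). Superalgebraic decay in the full range is due to X.~Yang \cite{Yang}, and the theorems above to Jiang, Luo, Wu and Yang \cite{JLWY}.

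The idea behind (I) comes from abstract kinetic theory. Greenberg, van der Mee and Zweifel \cite{GMZ} (see also \cite{GMP}) pass to a strictly positive operator by a modification on the generalized null space. Li, Lu and Sun \cite{LLS} use a symmetric finite-rank damping built from the same functions $v_3\psi_j$ and $v_3X_j$, and Bernhoff \cite{Bern} gives a related abstract count of the conditions. These are Hilbert space theories that assume a spectral gap, which soft potentials lack. The use of a bounded truncated kernel to pass from $L^2$ to $L^\infty$ is familiar from Guo's work \cite{Guo}. Kernel bounds like ours go back to \cite{Grad,Caf,SG}. Our contribution is to combine these devices into a short proof in the full range and in the norms of \cite{JLWY}.

\subsection{Organization of the paper}

Section \ref{S2} collects the preliminaries, and Section \ref{S3} solves the modified problem. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S4} and \ref{S5}. The computations with collision integrals are in Section \ref{S6}.

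\section{Preliminaries}\label{S2}

\subsection{Properties of the weight $\sigma$}

Put
\[
\varrho=(\tau+r^{3-\gamma})^{-\Theta/2}=r^{\frac{\gamma-1}2}(1+s)^{-\Theta/2}\le1 .
\]

\begin{lemma}\label{L-sigma}
There are structural constants $C_0$ and $\eta\in(0,1)$ such that
\begin{gather}
C_0^{-1}\delta\varrho^2\le\sigma_x\le C_0\delta\varrho^2,\qquad|\sigma(x,v)-\sigma(x,p)|\le C_0|E(v)-E(p)|,\label{s1}\\
\max\{3E,(\tfrac52+\eta)Y\}\le\sigma\le5Y+C_0E.\label{s2}
\end{gather}
Moreover, for each $x$ and each collision,
\begin{equation}\label{s3}
\sigma(v)\le\sigma(v')+\sigma(v_*')+C_0E(v_*)-\eta Y\one_{s(v_*')\ge1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\sigma=(1-\Upsilon)\sigma_1+\Upsilon\sigma_2$, where
\[
\sigma_1=5Y=5r^2s^a,\qquad\sigma_2=r^2s+3(r-1)^2=Ys^\Theta+3E .
\]
For $1\le s\le2$ one has $0\le\sigma_1-\sigma_2\le10r^2$. Hence in
\[
\sigma_x=\delta r^{\gamma-1}\big[5as^{-\Theta}(1-\Upsilon)+\Upsilon+r^{-2}(\sigma_1-\sigma_2)|\Upsilon'|\big]
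\]
the bracket is comparable to $(1+s)^{-\Theta}$.

For $s\ge2$, $\sigma=5Y$ does not depend on $v$. For $s\le2$ we have $r\ge(l/2)^{1/6}\ge2$, and $r\partial_rs=(\gamma-3)s$ gives $|\partial_r\sigma|\le Cr\le2C(r-1)$. So $\sigma$ is Lipschitz in $E=(r-1)^2$. This proves \eqref{s1}, and also the upper bound in \eqref{s2}, since $\sigma(x,\u)=5Y$.

For $s\ge1$ we have $\sigma\le5Y$ and $\sigma_1\ge3E+2Y$. Therefore, for all $s$,
\begin{equation}\label{s4}
\sigma\ge3E+Y\min\{1,s\}^\Theta .
\end{equation}
For $s\le2$ we also have $\sigma\ge(1-1/r)^2YG(s)$ with $G=5(1-\Upsilon)+s^{-a}(s+3)\Upsilon$. The continuous function $G$ is at least $3$ on $(0,1]$, and exceeds $\frac52$ on $[1,2]$ because $a\le1$ and $\Upsilon(2)=0$. Since $r\ge(l_0/2)^{1/6}$ is large, \eqref{s2} follows.

For \eqref{s3}, recall that $E(v)+E(v_*)=E(v')+E(v_*')$. There are three cases.
\begin{itemize}
\item If $s(v)\ge1$, then $\sigma(v)\le5Y\le\sigma(v')+\sigma(v_*')-2\eta Y$ by \eqref{s2}.
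\item If $E(v')\ge E(v)$, then $E(v')-E(v)\le E(v_*)$. So $\sigma(v)\le\sigma(v')+C_0E(v_*)$, while $\sigma(v_*')\ge\eta Y$.
\item Otherwise $\sigma(v)=3E(v)+Ys(v)^\Theta$ and $s(v)\le\min\{1,s(v')\}$. Add the inequalities \eqref{s4} at $v'$ and $v_*'$.\qedhere
\end{itemize}
\end{proof}

\subsection{The working norm}

Define
\begin{gather*}
W_0=\varrho\,r^\beta e^{\vartheta E+\hbar\sigma},\qquad W_1=r^{\beta+\beta_\gamma}e^{\vartheta E+\hbar\sigma},\qquad W_2=\varrho W_1,\\
\|f\|_\X=\|W_0f\|_\infty+\|\nu^{\frac12}W_1f\|+\|\nu^{\frac12}zW_2f\|,
\end{gather*}
and let $\X$ be the corresponding Banach space. We have $|v_3|\varrho^2\le C\nu$ and $|\partial_x\log\varrho|\le\delta\varrho^2$. Hence, for small $\delta$ and a structural $C$,
\begin{equation}\label{Wx}
|v_3|\sigma_x\le C\nu,\qquad|v_3\partial_xW_i|\le\tfrac12\nu W_i .
\end{equation}
Since $\varrho r^\beta\ge(1+s)^{-\Theta/2}\ge(2\tau)^{-\Theta/2}$, \eqref{s2} gives
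\begin{equation}\label{Wbounds}
W_0\gtrsim e^{\frac12(5+\eta)\hbar Y+\vartheta E},\qquad W_i\le r^{\beta+\beta_\gamma}e^{5\hbar Y+(\vartheta+C_0\hbar)E}.
\end{equation}

\begin{lemma}\label{L-norm}
One has $\|f_b\|_\B\sim\|W_0f_b\|_\infty+\|v_3^{1/2}W_1f_b\|+\|v_3^{1/2}zW_2f_b\|$, and
\[
\|\nu^{-1}S\|_\X\lesssim\mathscr A(e^{\hbar\sigma}S),\qquad
\|f\|_\X\lesssim\mathscr E(e^{\hbar\sigma}f)\lesssim\|f\|_\X+\|\nu^{-1}v_3\partial_xf\|_\X .
\]
\end{lemma}

\begin{proof}
We have $\sigma_x^{1/2}\sim\varrho$, $z_1\le|v_3|$, $|v_3|\sigma_x\lesssim\nu$ and $w,\tau\ge1$. Also, $\P$ is bounded on $L^2(\nu^{\pm1}\d v)$, and all norms on $\N$ are equivalent. This gives every comparison term by term, except for
\[
\|\nu^{\frac12}wg\|\lesssim\mathscr E_2(wg)+\mathscr E_2(g).
\]
To prove it, let $q=\P(wg)$. Then $\P^\perp(q/w)=\P^\perp g-\P^\perp\big(w^{-1}\P^\perp(wg)\big)$. The map $q\mapsto\P^\perp(q/w)$ is injective on $\N$, because $w$ is not a rational function. Hence $\|\nu^{1/2}q\|\lesssim\|\nu^{1/2}\P^\perp g\|+\|\nu^{1/2}\P^\perp(wg)\|$.
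\end{proof}

\subsection{The transport operators}

Set
\[
U_bf_b=\one_{v_3>0}\,e^{-\nu x/v_3}f_b,\qquad
Ug=\int_0^\infty\one_{(x-y)v_3>0}\,\frac\nu{|v_3|}e^{-\nu|x-y|/|v_3|}g(y,v)\d y .
\]

\begin{lemma}\label{L-U}
For $f_b\in\B$ and $g\in\X$, the function $f=U_bf_b+Ug$ is the only solution in $\X$ of $v_3\partial_xf+\nu f=\nu g$ with incoming datum $f_b$. Moreover, $\|U_bf_b\|_\X\lesssim\|f_b\|_\B$ and $\|Ug\|_\X\le2\|g\|_\X$.
\end{lemma}

\begin{proof}
The formula gives the only solution that is bounded in $x$. By \eqref{Wx},
\[
W_i(x,v)\le e^{\nu|x-y|/(2|v_3|)}W_i(y,v).
\]
So for fixed $v$, Young's inequality gives $\|W_iUg\|_{L^m_x}\le2\|W_ig\|_{L^m_x}$ for $m=2,\infty$. Likewise $|W_iU_bf_b|\le e^{-\nu x/(2v_3)}W_i(0,v)|f_b|$, and $\int_0^\infty\nu e^{-\nu x/v_3}\d x=v_3$.
\end{proof}

\subsection{Properties of the operator $K$}

Let $\kappa=\max\{2,-\gamma\}$, so that $\kappa+2\alpha<3$, and let $d(v,p)=|v-p|^2+|E(v)-E(p)|$. We say that an integral operator in $v$ is of \emph{Grad type}, with exponent $c>0$, if its kernel obeys
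\begin{equation}\label{Grad}
|k(v,p)|\le C\,r(v)^{\gamma-1}|v-p|^{-\kappa}e^{-3c\,d(v,p)}.
\end{equation}
Since $d(v,p)\le3E(v)+3E(p)$, every kernel that is Gaussian bounded in $(v,p)$ is of this type. Put $b_1=|\cos\theta||v-v_*|^\gamma$ and
\[
Qg(v)=\iint b_1\M_*^{1/4}\one_{E(v_*')\le E(v')}\,g(v')\d\omega\d v_* .
\]
The next lemma is proved in Section \ref{S6}, independently of everything else.

\begin{lemma}\label{L-coll}
\begin{enumerate}
\item $K$ is of Grad type, with structural constants.
\item For $c>0$ and $j(y)=|y|^{-\kappa}e^{-c|y|^2}$, one has $\sup_p\int j(v-p)z^2(v)\d v<\infty$.
\item $Q1\lesssim\nu$ and $\|\nu^{-1/2}zQg\|_{L^2_v}\lesssim\|\nu^{1/2}g\|_{L^2_v}$.
\end{enumerate}
\end{lemma}

Call a positive weight $W$ \emph{$c$-moderate} if $W(x,v)\lesssim e^{c\,d(v,p)}W(x,p)$. By \eqref{s1} and $r(v)\le(1+|v-p|)r(p)$, the $W_i$ are $c$-moderate once $\vartheta+C_0\hbar\le c$. We need this for finitely many structural exponents $c$, and choose $\varepsilon_0$ accordingly.

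For an operator $A$ with kernel $k$, write $A=A^R+A_R$, where $A^R$ has kernel $k\one_{D_R}$ and
\[
D_R=\{(v,p):\ r(v)\le R,\ \ R^{-1}\le|v-p|\le R,\ \ |p_3|\ge R^{-1}\}.
\]
Note that $A_R=A$ for $R<1$.

\begin{lemma}\label{L-split}
Let $A$ be of Grad type with exponent $c$, and let $W$ be $c$-moderate. There is a bounded function $\epsilon_R$ of $R>0$, tending to $0$ as $R\to\infty$, such that for each $x$
\[
\|\nu^{-1}WA_Rf\|_{L^\infty_v}\lesssim\epsilon_R\|Wf\|_{L^\infty_v},\qquad
\|\nu^{-\frac12}zWA_Rf\|_{L^2_v}\lesssim\epsilon_R^{1/2}\|\nu^{\frac12}Wf\|_{L^2_v}.
\]
In particular, $\nu^{-1}A$ is bounded on $\X$, $\|\nu^{-1}A_R\|_{\X\to\X}\to0$, and $\nu^{-1}A$ is compact on $\mathcal H:=L^2(\nu\d v)$.
\end{lemma}

\begin{proof}
By \eqref{Grad},
\[
\frac{W(x,v)}{W(x,p)}|k(v,p)|\lesssim\min\Big\{\frac{\nu(v)}{r(v)},\ \nu(p)\Big\}\,j(v-p).
\]
Put $\epsilon_R=\sup_vr(v)^{-1}\int j(v-p)\one_{(v,p)\notin D_R}\d p$. If $r(v)>R$, the quantity under the supremum is at most $\|j\|_{L^1}/R$. Otherwise $v-p$ lies outside the ball of radius $R$, inside the ball of radius $1/R$, or in a horizontal slab of width $2/R$. As $j\in L^1$, we get $\epsilon_R\to0$.

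The first bound is now immediate. By the Cauchy--Schwarz inequality,
\[
|WA_Rf|^2(v)\lesssim\epsilon_R\,\nu(v)\int j(v-p)\nu(p)|Wf|^2(p)\d p .
\]
Multiply by $z^2/\nu$, integrate, and use Lemma \ref{L-coll}(2) to get the second bound. The claims on $\X$ follow because $z\ge1$. Finally, $\nu^{-1}A$ is the norm limit on $\mathcal H$ of the Hilbert--Schmidt operators $\nu^{-1}A^R$.
\end{proof}

\begin{lemma}\label{L-X}
The null space of $\L$ in $\mathcal H$ is $\N$. For $j\in I^0$ there is a unique $X_j\in\mathcal H$ with $X_j\perp\N$ and $\L X_j=v_3\psi_j$. It is Gaussian bounded, and the matrix $D=\big((X_i,\L X_j)\big)_{i,j\in I^0}$ is diagonal and positive definite.
\end{lemma}

\begin{proof}
Suppose that $g\in\mathcal H$ and that $\L g$ is Gaussian bounded. Then
\[
(I-\nu^{-1}K_R)g=\nu^{-1}(\L g+K^Rg).
\]
For small $c>0$ the right side lies in $e^{-cE}L^\infty_v\subset\mathcal H$. For large $R$, Lemma \ref{L-split} shows that the Neumann series of $(I-\nu^{-1}K_R)^{-1}$ converges on both spaces. So $g$ is Gaussian bounded. In particular, null vectors in $\mathcal H$ lie in $L^2_v$, hence in $\N$.

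The operator $\nu^{-1}\L=I-\nu^{-1}K$ is self-adjoint on $\mathcal H$, and $v_3\psi_j\perp\N$ for $j\in I^0$. The Fredholm alternative gives $X_j$, and $(X_j,\L X_j)>0$ because $X_j\notin\N$. If $I^0$ has more than one element, then $I^0=\{0,1,2\}$, and $D$ is diagonal by parity in $v_1$ and $v_2$.
\end{proof}

\section{Uniform estimates and existence for the modified problem}\label{S3}

\subsection{The modified operator}

Let $\Z=\N\oplus\operatorname{span}\{X_j:j\in I^0\}$. Its elements are Gaussian bounded, and $\L\Z\subset v_3\Z$.

We first find the signature of $P$ on $\Z$. Subtract from each $X_j$ a combination of the $\psi_i$, $i\notin I^0$, to obtain $\tilde X_j$ that is $P$-orthogonal to these $\psi_i$. On the span of the $\psi_j$ and $\tilde X_j$, $j\in I^0$, the matrix of $P$ is $\left(\begin{smallmatrix}0&D\\D&*\end{smallmatrix}\right)$. This form is nondegenerate and vanishes on a subspace of half the dimension, so its signature is $(\#I^0,\#I^0)$. Thus $\Z$ has a basis $\{\phi_k\}$ with
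\[
P(\phi_i,\phi_k)=\lambda_k\delta_{ik},\qquad\lambda_k=\pm1,
\]
and $\Z_+:=\operatorname{span}\{\phi_k:\lambda_k=1\}$ has dimension $n^+$. Define the projection $\Pi$ onto $\Z$ and the modified operator $\Lambda$ by
\[
\Pi f=\sum_k\lambda_kP(f,\phi_k)\phi_k,\qquad\Lambda f=\L(f-\Pi f)+\sum_kP(f,\phi_k)\,v_3\phi_k .
\]
Then
\begin{equation}\label{modes}
\Lambda f=\L f\ \text{ if }\ \Pi f=0,\qquad\Lambda\phi_k=\lambda_kv_3\phi_k .
\end{equation}

\begin{lemma}\label{L-coer}
The operator $\tilde K=\nu-\Lambda$ is symmetric and of Grad type. There is a structural $c_0\in(0,1]$ with $(\Lambda f,f)\ge c_0\|f\|_{\mathcal H}^2$ for all $f\in\mathcal H$.
\end{lemma}

\begin{proof}
The difference $\tilde Kf-Kf=\sum_kP(f,\phi_k)(\lambda_k\L\phi_k-v_3\phi_k)$ has a Gaussian bounded kernel, so $\tilde K$ is of Grad type. Since $\L\Z\subset v_3\Z$, we have $(f-\Pi f,\L\Pi g)=0$. Hence
\[
(\Lambda f,g)=\big(\L(f-\Pi f),g-\Pi g\big)+\sum_kP(f,\phi_k)P(g,\phi_k).
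\]
This form is symmetric and nonnegative. If $(\Lambda f,f)=0$, then $\Pi f=0$ and $f\in\N\subset\Z$, so $f=0$. Thus $I-\nu^{-1}\tilde K$ is nonnegative and injective on $\mathcal H$. As $\nu^{-1}\tilde K$ is compact, it is coercive.
\end{proof}

\subsection{Statement of the result}

For $0\le t\le1$ consider
\begin{equation}\tag{KL$_t$}\label{KLt}
v_3\partial_xf+(\nu-t\tilde K)f=S,\qquad f(0,v)|_{v_3>0}=f_b .
\end{equation}
The operators $\nu-t\tilde K=(1-t)\nu+t\Lambda$ are all coercive with constant $c_0$.

\begin{lemma}\label{L-mod}
If $\nu^{-1}S\in\X$ and $f_b\in\B$, then \eqref{KLt} has exactly one solution. It belongs to $\X$ and satisfies, uniformly in $t$,
\begin{equation}\label{apriori}
\|f\|_\X\lesssim\|\nu^{-1}S\|_\X+\|f_b\|_\B .
\end{equation}
\end{lemma}

\subsection{The $L^2_{x,v}$ estimate}

\begin{lemma}\label{L-energy}
Let $f$ solve \eqref{KLt}, and let $g=e^{\pm\hbar\sigma}f$ with either sign. If $\nu^{1/2}g\in L^2_{x,v}$, then, uniformly in $t$,
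\[
\|\nu^{\frac12}g\|+\sup_x\big\||v_3|^{\frac12}g(x)\big\|_{L^2_v}\lesssim\|\nu^{-\frac12}e^{\pm\hbar\sigma}S\|+\|v_3^{\frac12}e^{\pm\hbar\sigma}f_b\| .
\]
\end{lemma}

\begin{proof}
We may assume that the right side is finite. The function $g$ solves
\begin{equation}\label{eqg}
v_3\partial_xg+(\nu-t\tilde K)g=e^{\pm\hbar\sigma}S+\mathcal Rg,\qquad
\mathcal R=\pm\hbar v_3\sigma_x+t\big(e^{\pm\hbar\sigma}\tilde Ke^{\mp\hbar\sigma}-\tilde K\big).
\end{equation}
By \eqref{s1}, $|e^{\pm\hbar(\sigma(x,v)-\sigma(x,p))}-1|\le C_0\hbar\,d\,e^{C_0\hbar d}$ with $d=d(v,p)$. So the last term of $\mathcal R$ is $\hbar$ times an operator of Grad type with structural constants. By \eqref{Wx} and Lemma \ref{L-split}, applied with $W=1$ and $\alpha=0$,
\[
\|\nu^{-\frac12}\mathcal Rg\|\le C\hbar\|\nu^{\frac12}g\|,\qquad C\text{ structural}.
\]
Equation \eqref{eqg} now gives $\|\nu^{-1/2}v_3\partial_xg\|\lesssim\|\nu^{1/2}g\|+\|\nu^{-1/2}e^{\pm\hbar\sigma}S\|$. In particular $g(\cdot,v)\in H^1(\R_+)$ for almost every $v$, and
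\begin{equation}\label{trace}
v_3g^2(x,v)=-2\int_x^\infty g\,v_3\partial_xg\d y .
\end{equation}
Multiply \eqref{eqg} by $g$, integrate, and use \eqref{trace} at $x=0$:
\[
(c_0-C\hbar)\|\nu^{\frac12}g\|^2\le\tfrac12\|v_3^{\frac12}e^{\pm\hbar\sigma}f_b\|^2+\|\nu^{\frac12}g\|\,\|\nu^{-\frac12}e^{\pm\hbar\sigma}S\| .
\]
For small $\hbar$ this bounds $\|\nu^{1/2}g\|$. Finally, \eqref{trace} gives
\[
\big\||v_3|^{\frac12}g(x)\big\|_{L^2_v}^2\le2\|\nu^{\frac12}g\|\,\|\nu^{-\frac12}v_3\partial_xg\|.\qedhere
\]
\end{proof}

\subsection{Closing the estimates: Proof of Lemma \ref{L-mod}}

\begin{proof}
{\bf Step 1. Uniqueness.} By \eqref{s2}, $e^{-\hbar\sigma}$ decays faster than any power of $x+|v|$. So Lemma \ref{L-energy}, with the minus sign, applies to the difference of any two solutions and shows that it vanishes.

{\bf Step 2. The a priori bound.} Let $f\in\X$ solve \eqref{KLt}, and put $g=e^{\hbar\sigma}f$. Fix $R$ so large that $\|\nu^{-1}\tilde K_R\|_{\X\to\X}\le\frac14$. By Lemma \ref{L-U}, $f=U_bf_b+U\nu^{-1}(S+t\tilde K_Rf+t\tilde K^Rf)$. Absorbing the term with $\tilde K_R$, we get
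\[
\|f\|_\X\lesssim\|f_b\|_\B+\|\nu^{-1}S\|_\X+\|\nu^{-1}\tilde K^Rf\|_\X .
\]
On $D_R$ the kernel of $\tilde K$ and both velocities are bounded, $|p_3|\ge1/R$, and $W_i(x,v)\lesssim e^{\hbar\sigma(x,p)}$. Therefore
\[
\nu^{-1}W_i|\tilde K^Rf|\lesssim\one_{r\le R}\min\Big\{\big\||v_3|^{\frac12}g(x)\big\|_{L^2_v},\ \|\nu^{\frac12}g(x)\|_{L^2_v}\Big\}.
\]
Use the first entry for the $L^\infty$ norm, and the second for the two $L^2$ norms, noting that $z\in L^2_{\rm loc}$. Lemma \ref{L-energy}, with the plus sign, then yields \eqref{apriori}.

{\bf Step 3. Existence.} Let $A_t=I-t\nu^{-1}\tilde KU$, a bounded operator on $\X$. For $g\in\X$, the function $Ug$ solves \eqref{KLt} with data $(\nu A_tg,0)$. By Step 2, $\|Ug\|_\X\lesssim\|A_tg\|_\X$, and so
\[
\|g\|_\X\lesssim\|A_tg\|_\X+\|Ug\|_\X\lesssim\|A_tg\|_\X
\]
uniformly in $t$. Hence, by a Neumann series, invertibility of $A_t$ propagates in steps of fixed length from $A_0=I$ to all $t\in[0,1]$. The solution is
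\[
f=U_bf_b+UA_t^{-1}\nu^{-1}(S+t\tilde KU_bf_b).\qedhere
\]
\end{proof}

\section{Linear problem \eqref{KL}: Proof of Theorem \ref{T1}}\label{S4}

Let $\Y$ be the space of sources $S\perp\N$ with
\[
\|S\|_\Y:=\|\nu^{-1}S\|_\X+\|JS\|_\X<\infty .
\]
By Lemma \ref{L-norm}, $\|S\|_\Y\lesssim\mathscr A(e^{\hbar\sigma}S)+\mathscr D(S)$. By \eqref{Wbounds} and $Y\le\tau$, every $\phi\in\Z$ satisfies $e^{-x}\phi\in\X$ and $\phi|_{v_3>0}\in\B$ when $\varepsilon_0$ is small. When $\phi$ is used as a boundary datum, we omit the restriction sign.

\begin{lemma}\label{L-sol}
There are bounded linear maps $\T:\Y\times\B\to\X$ and $\Phi:\Y\times\B\to\Z_+$ with the following properties.
\begin{enumerate}
\item $\T(S,f_b)$ solves \eqref{KL} with source $S$ and incoming datum $f_b-\Phi(S,f_b)$.
\item If $f$ solves \eqref{KL} with data $(S,f_b)$, then $\Phi(S,f_b)=0$ and $f=\T(S,f_b)$.
\item $\T(0,\phi)=0$ and $\Phi(0,\phi)=\phi$ for $\phi\in\Z_+$.
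\end{enumerate}
\end{lemma}

\begin{proof}
The function $JS$ takes values in $\N$, tends to $0$ as $x\to\infty$, and satisfies $v_3\partial_xJS=\mathbb PS$. So $f$ solves \eqref{KL} with data $(S,f_b)$ exactly when $f-JS$ solves it with data
\[
S_1=S-\mathbb PS,\qquad f_{b1}=f_b-JS(0).
\]
Since $D$ is diagonal, $S_1\perp\Z$. The operator $g\mapsto\mathbb P(\nu g)$ has a Gaussian bounded kernel, so $\|\nu^{-1}S_1\|_\X\lesssim\|\nu^{-1}S\|_\X$. By \eqref{Wbounds}, also $\|JS(0)\|_\B\lesssim\|\nu^{-1}S\|_\X$. Let $g\in\X$ be the solution, given by Lemma \ref{L-mod}, of
\begin{equation}\label{eq1}
v_3\partial_xg+\Lambda g=S_1,\qquad g(0,v)|_{v_3>0}=f_{b1}.
\end{equation}

(1) Pair \eqref{eq1} with $\phi_k$. By \eqref{modes} and the symmetry of $\Lambda$,
\[
\frac{\mathrm d}{\mathrm dx}P(g,\phi_k)+\lambda_kP(g,\phi_k)=0 .
\]
As $g$ is bounded, $P(g,\phi_k)=0$ whenever $\lambda_k=-1$. Hence $\Pi g=e^{-x}\phi$ for some $\phi\in\Z_+$, with $\|\phi\|_{L^2_v}\lesssim\|g\|_\X$. Define
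\[
\Phi(S,f_b)=\phi,\qquad\T(S,f_b)=JS+g-e^{-x}\phi .
\]
By \eqref{modes}, $e^{-x}\phi$ is annihilated by $v_3\partial_x+\Lambda$, and $\Lambda$ agrees with $\L$ on $g-\Pi g$. This gives (1).

(2) Let $f_1=f-JS$. For $\chi\in\Z$ we have $\frac{\mathrm d}{\mathrm dx}P(f_1,\chi)=-(f_1,\L\chi)$, and $P(f_1,\chi)\to0$ at infinity. Taking $\chi=\psi_j$ gives $P(f_1,\psi_j)\equiv0$. Taking next $\chi=X_j$ gives $P(f_1,X_j)\equiv0$. Thus $\Pi f_1=0$, so $f_1$ solves \eqref{eq1}. By uniqueness $f_1=g$, and then $\phi=0$.

(3) For the data $(0,\phi)$, the solution of \eqref{eq1} is $g=e^{-x}\phi$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
By (1) and (2), $(S,f_b)\in\VSS$ if and only if $\Phi(S,f_b)=0$, and the only solution is then $f=\T(S,f_b)$. By (3), $\Phi(0,\cdot)$ maps $\B$ onto $\Z_+$. So the admissible $f_b$ form a closed affine subspace of codimension $\dim\Z_+=n^+$.

Finally, $\nu^{-1}v_3\partial_xf=\nu^{-1}S-f+\nu^{-1}Kf$. Lemmas \ref{L-norm} and \ref{L-split} therefore give
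\begin{equation}\label{ET}
\mathscr E\big(e^{\hbar\sigma}\T(S,f_b)\big)\lesssim\|S\|_\Y+\|f_b\|_\B\qquad\text{for all }(S,f_b)\in\Y\times\B,
\end{equation}
which implies \eqref{main}.
\end{proof}

\begin{remark}\label{R1}
In \cite[Theorem 1.1]{JLWY} the hypothesis on $f_b$ is printed as $\mathscr C(f_b)<\infty$, although the bound involves $\mathscr C(e^{\hbar\sigma}f_b)$. Uniqueness and the codimension count hold in that larger space too. Indeed, $\sigma(0,v)-3E$ is bounded, so the space is $\B$ for the parameters $(\hbar',\vartheta-3\hbar')$ with small $\hbar'>0$. Decreasing $\hbar$ and $\vartheta$ only enlarges $\Y$.
\end{remark}

\section{Nonlinear problem \eqref{NL}: Proof of Theorem \ref{T2}}\label{S5}

We recall two standard symmetries \cite{Vil}. For fixed $v,v_*$, integration against $b_1\d\omega$ is invariant under the exchange $v'\leftrightarrow v_*'$. For fixed $\omega$, the involution $(v,v_*)\mapsto(v',v_*')$ preserves $b_1\d v\d v_*$.

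\begin{lemma}\label{L-Gamma}
One has $\|\Gamma(f,g)\|_\Y\lesssim\|f\|_\X\|g\|_\X$.
\end{lemma}

\begin{proof}
Normalize $\|f\|_\X=\|g\|_\X=1$. By \eqref{Wbounds}, $|f|+|g|\lesssim e^{-(5+\eta)\hbar Y/2}$. So $|(X_j,\Gamma(f,g))|\lesssim e^{-(5+\eta)\hbar Y}$, and
\[
|J\Gamma(f,g)|\lesssim e^{-(5+\eta/2)\hbar Y}\sum_j|\psi_j| .
\]
The upper bound in \eqref{Wbounds} gives $\|J\Gamma(f,g)\|_\X\lesssim1$.

It remains to bound $\|\nu^{-1}\Gamma(f,g)\|_\X$. The loss terms are $O(\nu|f|+\nu|g|)$, which suffices. In the gain terms we use $b\le\tilde b_0b_1$ and the exchange symmetry to restrict the integral to $E(v_*')\le E(v')$. There
\[
r(v)\le2r(v'),\qquad r(v')\le r(v)r(v_*),\qquad\text{hence}\quad\varrho(v)\le r(v_*)^2\varrho(v').
\]
Moreover, since $s\le\tau$ and $\beta\ge\frac{1-\gamma}2$,
\[
e^{-\hbar\eta Y\one_{s\ge1}}\lesssim(1+s)^{-\Theta/2}\le\varrho r^\beta .
\]
Apply the last inequality at $v_*'$, and combine it with \eqref{s3} and $E(v)\le E(v')+E(v_*')$. We obtain, for $i=0,1,2$,
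\[
W_i(v)\lesssim r(v_*)^2e^{C_0\hbar E(v_*)}W_i(v')W_0(v_*')\lesssim\M_*^{-1/4}W_i(v')W_0(v_*').
\]
As $W_0|f|\le1$ and $W_0|g|\le1$, the gain terms multiplied by $W_i$ are $O\big(Q(W_i|f|)+Q(W_i|g|)\big)$. Lemma \ref{L-coll}(3) completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Consider the equation
\begin{equation}\label{fix}
f=\T\big(h+\Gamma(f,f),f_b\big).
\end{equation}
By Lemmas \ref{L-sol} and \ref{L-Gamma}, there is $C_1$ such that
\[
\|\T(h,f_b)\|_\X\le C_1\varsigma,\qquad\|\T(\Gamma(f,g),0)\|_\X\le C_1\|f\|_\X\|g\|_\X .
\]
Let $R_0=1/(4C_1)$ and $\varsigma_0\le R_0/(2C_1)$. The right side of \eqref{fix} maps the ball $\|f\|_\X\le R_0$ into itself, with Lipschitz constant $\frac12$. Its unique fixed point $f[f_b]$ satisfies $\|f[f_b]\|_\X\le2C_1\varsigma$. By the implicit function theorem it is a $C^1$ function of $f_b$ on the open ball $\varsigma<\varsigma_0$. By \eqref{ET}, $\mathscr E(e^{\hbar\sigma}f[f_b])\le C\varsigma$.

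Using Lemma \ref{L-norm}, choose $\varsigma_1$ so that $\mathscr E(e^{\hbar\sigma}f)\le\varsigma_1$ implies $\|f\|_\X\le R_0$. Then decrease $\varsigma_0$ so that $C\varsigma_0\le\varsigma_1$. Define the $C^1$ map
\[
\Psi(f_b)=\Phi\big(h+\Gamma(f[f_b],f[f_b]),f_b\big)\in\Z_+ .
\]
If $\Psi(f_b)=0$, then $f[f_b]$ solves the nonlinear problem, by Lemma \ref{L-sol}(1). Conversely, by Lemma \ref{L-sol}(2), any solution with $\mathscr E(e^{\hbar\sigma}f)\le\varsigma_1$ satisfies \eqref{fix}, so it equals $f[f_b]$, and $\Psi(f_b)=0$. This proves uniqueness and the bound, and shows that the admissible $f_b$ are the zeros of $\Psi$.

By Lemma \ref{L-sol}(3), adding $\phi\in\Z_+$ to $f_b$ does not change \eqref{fix}. Hence
\begin{equation}\label{shift}
\Psi(f_b+\phi)=\Psi(f_b)+\phi
\end{equation}
whenever both sides are defined. So $\Psi$ is a submersion into the $n^+$-dimensional space $\Z_+$, and its zero set is a $C^1$ submanifold of codimension $n^+$.

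Finally, $\|\Psi(0)\|_\B\lesssim\mathscr A(e^{\hbar\sigma}h)+\mathscr D(h)$. If this last quantity is less than $\varsigma_0/C$ with $C$ large, then \eqref{shift} shows that $-\Psi(0)$ is a zero of $\Psi$.
\end{proof}

\begin{remark}\label{R2}
One has $\Psi(f_b)=\Phi(h,f_b)+O(\varsigma^2)$. By \eqref{shift}, small data in the linear set $\VSS$ therefore belong to $\VSS_{\rm nl}$ after a correction of size $O(\varsigma^2)$ in $\Z_+$.
\end{remark}

\section{Bounds for the collision integrals: Proof of Lemma \ref{L-coll}}\label{S6}

\begin{proof}
{\bf Step 1. Carleman's variables.} For fixed $\omega$ write $v_*-v=y+\zeta$, with $y\parallel\omega$ and $\zeta\perp\omega$. Then $v'=v+y$ and $v_*'=v+\zeta$, while $\mathrm d\omega\d v_*=2|y|^{-2}\d\zeta\d y$ and $b_1=|y|(|y|^2+|\zeta|^2)^{(\gamma-1)/2}$. So for $g\ge0$,
\begin{equation}\label{Carl}
\iint b_1\M^{1/4}(v_*')g(v')\d\omega\d v_*=\int q(v,y)g(v+y)\d y,
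\end{equation}
where
\[
q(v,y)=\frac2{|y|}\int_{y^\perp}(|y|^2+|\zeta|^2)^{\frac{\gamma-1}2}\M^{1/4}(v+\zeta)\d\zeta .
\]
We claim that, with $\hat y=y/|y|$,
\begin{equation}\label{q}
q(v,y)\lesssim r(v)^{\gamma-1}\big(|y|^{-1}+|y|^{-\kappa}\big)e^{-c((v-\u)\cdot\hat y)^2}.
\end{equation}
Since $\zeta\perp y$, one factor $\M^{1/8}(v+\zeta)$ is bounded by a multiple of the exponential in \eqref{q}. We keep the other factor in the integral and distinguish two regions.

For $|\zeta|\ge1$,
\[
(|y|^2+|\zeta|^2)^{\frac{\gamma-1}2}\le|\zeta|^{\gamma-1}\lesssim r(v)^{\gamma-1}r(v+\zeta)^{1-\gamma},
\]
and the integrals of $r^{1-\gamma}\M^{1/8}$ over planes are uniformly bounded.

For $|\zeta|\le1$ we have $\M^{1/8}(v+\zeta)\lesssim r(v)^{\gamma-1}$. Since $-\kappa-1\le\gamma-1\le0$,
\[
\int_{|\zeta|\le1}(|y|^2+|\zeta|^2)^{\frac{\gamma-1}2}\d\zeta\le\pi+\int_{\R^2}(|y|^2+|\zeta|^2)^{-\frac{\kappa+1}2}\d\zeta\lesssim1+|y|^{1-\kappa}.
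\]
This proves \eqref{q}. Its constants are structural.

{\bf Step 2. Proof of (1).} The kernel of $K_1$ satisfies \eqref{Grad} because $\gamma\ge-\kappa$. By the exchange symmetry,
\[
|K_2f|\le2\tilde b_0\iint b_1\M^{1/2}(v_*)\M^{1/2}(v_*')|f(v')|\d\omega\d v_* .
\]
Conservation of momentum and energy gives $d(v,v')=d(v_*,v_*')\le3E(v_*)+3E(v_*')$. Hence $\M^{1/2}(v_*)\M^{1/4}(v_*')\lesssim e^{-c\,d(v,v')}$. By \eqref{Carl}, the kernel of $K_2$ is $O\big(q(v,p-v)e^{-c\,d(v,p)}\big)$. Now \eqref{q} gives \eqref{Grad} with a smaller $c$.

{\bf Step 3. Proof of (2).} Let $m=\kappa-2+2\alpha\in[0,1)$. Then $t^{2-\kappa}|t-t_0|^{-2\alpha}\le t^{-m}+|t-t_0|^{-m}$, whose integral over $(0,1)$ is bounded uniformly in $t_0\in\R$. Since $z^2(v)\le1+|v_3|^{-2\alpha}$, scaling gives
\begin{equation}\label{ray}
\int_0^Rt^{2-\kappa}z^2(v+t\omega)\d t\lesssim R^{3-\kappa}\big(1+|R\omega_3|^{-2\alpha}\big),
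\end{equation}
uniformly in $v$, $\omega\in\mathbb S^2$ and $R>0$. Integrating in $\omega$, we get $\int_{|y|\le R}|y|^{-\kappa}z^2(v+y)\d y\lesssim R$ for $R\ge1$. Summing over the shells $R-1\le|y|\le R$, $R=1,2,\dots$, against the Gaussian factor gives (2).

{\bf Step 4. Proof of (3).} Clearly $Q1\lesssim\int|v-v_*|^\gamma\M_*^{1/4}\d v_*\lesssim\nu$. Hence $\nu^{-1}(Qg)^2\lesssim Q(g^2)$ by the Cauchy--Schwarz inequality. The change of variables $(v,v_*)\mapsto(v',v_*')$ gives
\[
\int z^2Q(g^2)\d v=\int g^2(v)\iint b_1\M^{1/4}(v_*')\one_{E(v_*)\le E(v)}\,z^2(v')\d\omega\d v_*\d v .
\]
In the inner integral $|v'-v|\le|v_*-v|\le R:=2r(v)$. For $|y|\le R$ we have $|y|^{-1}+|y|^{-\kappa}\le2R^{\kappa-1}|y|^{-\kappa}$. By \eqref{Carl}, \eqref{q} and \eqref{ray}, the inner integral is therefore bounded by a constant times
\begin{multline*}
R^{\gamma+1}\int_{\mathbb S^2}e^{-c((v-\u)\cdot\omega)^2}\big(1+|R\omega_3|^{-2\alpha}\big)\d\omega\\
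\le R^{\gamma+1}\Big(2\int_{\mathbb S^2}e^{-c((v-\u)\cdot\omega)^2}\d\omega+\int_{|R\omega_3|\le1}|R\omega_3|^{-2\alpha}\d\omega\Big).
\end{multline*}
Both integrals on the right are $O(1/R)$, and $R^\gamma\sim\nu(v)$. This proves (3).
\end{proof}

\end{document}
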